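\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{A Sandwich Theorem for Spread Distributions and\\ Independent Samples from a few Random Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random set $X$ with marginals $p_i$ is $K$-spread if $\Pr[F\subseteq X]\le\prod_{i\in F}Kp_i$ for every set $F$. Strongly Rayleigh and negatively associated distributions, random bases of any matroid, and random permutations are all $O(1)$-spread. We prove that a few samples from any spread distribution are \emph{sandwiched between two independent samples}. Let $k=\E|X|$. For fixed $K$ and $\eps$, the sum of $t=O(\log^5k)$ independent copies of $X$ can be coupled with independent Poisson samples of intensities $(1-\eps)tp$ and $(1+\eps)tp$ so that, with high probability, it contains the first and is contained in the second. The first containment needs only $O(\log k)$ copies.

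For Strongly Rayleigh distributions we get both containments from $O(\eps^{-2}\log(k/\eps))$ copies. In particular, $O(\eps^{-2}\log n)$ random spanning trees of a graph lie between two independent leverage score samples whose rates differ by a factor $1+O(\eps)$. Consequently, sparsification guarantees for independent sampling, spectral or otherwise, transfer to these dependent distributions with no new concentration inequality.

We show that the number of spanning trees is optimal, and that spreadness is necessary for such a coupling, up to a factor of order $t$ in $K$ and an event of small probability.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

A graph can be approximated spectrally by sampling its edges independently in proportion to their leverage scores \cite{ss11}. A random spanning tree includes each edge with probability equal to its leverage score, but its edges are dependent. Kyng and Song \cite{ks18} showed that a few random spanning trees nevertheless give a spectral sparsifier, by proving a matrix Chernoff bound for Strongly Rayleigh distributions.

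Their work belongs to a line of results that each extend one inequality from independent variables to one class of dependent variables. A new notion of approximation, or a new kind of dependence, has usually required a new proof. This suggests a more basic question:
\begin{quote}
\emph{For which distributions do a few samples behave like an independent sample with respect to every monotone property?}
\end{quote}
The strongest form of an answer is a \emph{sandwich}: a coupling in which the dependent sample contains an independent sample of slightly lower density and is contained in one of slightly higher density.

We answer the question up to polylogarithmic factors. The relevant condition is \emph{spreadness}, familiar from the study of thresholds. It asks only that no set of elements occurs together much more often than it would under independence, and it allows a constant factor for each element. It does not require negative correlation, good behavior under conditioning, or even concentration of a single sample.

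\subsection{Previous work}

\paragraph{Matrix Chernoff bounds under dependence.}
Fung, Hariharan, Harvey and Panigrahi \cite{fhhp11} obtained cut sparsifiers from $O(\eps^{-2}\log^2n)$ random spanning trees, and \cite{ks18} obtained spectral sparsifiers from the same number. Kaufman, Kyng and Sold\`a \cite{kks22} reduced this to $O(\eps^{-2}\log n)$ with a bound for $\ell_\infty$-independent distributions. Adamczak and Kavvadias \cite{ak25} proved Bernstein-type bounds, and Ercan \cite{e26} recently proved matrix Chernoff bounds for all matroids. These results also apply to a single sample, about which we say nothing. They control eigenvalues and do not give a coupling with independent sampling.

\paragraph{Spread distributions.}
Building on \cite{alwz21}, Frankston, Kahn, Narayanan and Park \cite{fknp21} proved the fractional Kahn--Kalai conjecture, and Park and Pham \cite{pp24} proved the full conjecture. In our normalization, the fractional statement says that an independent sample of density $O(K\log k)\cdot p$ contains a member of the support of a $K$-spread distribution on $k$-sets. Applied to a union of $t$ samples it loses the same factor $K\log k$, however large $t$ is, and it gives no containment in the other direction. We rely on the proof of Mossel, Niles-Weed, Sun and Zadik \cite{mnsz22}, which resamples a planted set from its posterior distribution.

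Recently, Li \cite{l26} showed that a spread set can be covered by two dependent copies of a product measure. Fang and Wang \cite{fw26} showed that after independent thinning it can be covered by one. Tran \cite{t26} proposed a conjecture on absorbing a single spread set into a product measure that has a logarithmic reserve, and discussed matroids and determinantal processes in that connection. Our Lemma~\ref{lem:absorb} is an amortized statement of this kind, and does not settle that conjecture.

\paragraph{Sandwich theorems.}
Kim and Vu \cite{kv04} conjectured that a random regular graph of degree $d\gg\log n$ can be sandwiched between two binomial random graphs. Gao, Isaev and McKay \cite{gim20} proved this for $d\gg\log^4n$, and Behague, I\v{l}kovi\v{c} and Montgomery \cite{bim25} proved it in full. Those proofs use the structure of regular graphs. Our theorem concerns sums of independent samples, and places no structural condition on the individual samples.

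\subsection{Our results and techniques}

Let $X$ be a random subset of $[m]$, identified with its indicator vector. Let $p_i=\Pr[i\in X]$, which we assume is positive, and let $k=\max(1,\sum_ip_i)$. We call $X$ \emph{$K$-spread} if
\[
\Pr[F\subseteq X]\le\prod_{i\in F}Kp_i\qquad\text{for all }F\subseteq[m].
\]
Note that $K\ge1$. We write $U_t$ for the sum of $t$ independent copies of $X$. We write $\Pi_a$ for a vector of independent Poisson variables with means $ap_1,\dots,ap_m$; this is independent sampling at rate $a$. Vectors are compared coordinatewise.

\begin{theorem}[First main result, sandwich theorem for spread distributions]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $X$ be $K$-spread, let $\eps\in(0,1)$, and let $t,\ell\ge1$ be integers. Then $\Pi_{(1-\eps)t}$, $U_t$ and $\Pi_{(1+\eps)t}$ can be coupled so that
\begin{align*}
\mathrm{(I)}&\quad\Pr\big[\Pi_{(1-\eps)t}\le U_t\big]\ge1-4kt\,e^{-\ell}&&\text{if }t\ge CK^5\eps^{-4}\ell,\\
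\mathrm{(II)}&\quad\Pr\big[U_t\le\Pi_{(1+\eps)t}\big]\ge1-4kt\,e^{-\ell}&&\text{if }t\ge CK^4\eps^{-4}\ell^5.
\end{align*}
\end{theorem}

The containments are exact, and nothing depends on the size $m$ of the ground set. Neither $K$ nor $\log k$ appears in the two rates; they affect only the number of samples. The main case of interest is $tp_i\ll1$, where no individual coordinate of $U_t$ is concentrated.

The theorem applies with $K=1$ to every negatively associated distribution. It applies with $K=e$ to weighted random bases of every matroid and to random permutations (Fact~\ref{fac:examples}). For Strongly Rayleigh distributions, a separate and shorter argument gives a sharper bound.

\begin{theorem}[Second main result, sandwich theorem for Strongly Rayleigh distributions]\label{thm:sr}
Let $X$ be Strongly Rayleigh, let $\eps\in(0,1)$ and let $t\ge1$. There is a coupling in which
\[
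\Pr\big[\Pi_{(1-\eps)t}\le U_t\le\Pi_{(1+\eps)t}\big]\ge1-2\min(m,k/\eps)\,e^{-\eps^2t/4}.
\]
In particular, for random spanning trees of a weighted simple graph on $n$ vertices, $t=O(\eps^{-2}\log n)$ gives failure probability $1/\mathrm{poly}(n)$.
\end{theorem}

In Section~\ref{sec:apps} we deduce that any sum of nonnegative functions that can be sparsified by independent sampling can also be sparsified by $U_t$. Section~\ref{sec:lower} gives two converses.

\begin{theorem}[Lower bound on the number of spanning trees]\label{thm:lb}
There is an absolute constant $c>0$ such that for every odd $n\ge3$ some graph on $n$ vertices has the following property. For $\eps\le1/2$ and any coupling, the sum $U_t$ of $t$ random spanning trees satisfies each of $\Pi_{(1-\eps)t}\le U_t$ and $U_t\le\Pi_{(1+\eps)t}$ with probability at most $\exp(-cn\,e^{-4\eps^2t})$.
\end{theorem}

\begin{theorem}[Spreadness is necessary]\label{thm:nec}
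Let $X$ be any random set, and suppose that $U_t\le\Pi_{2t}$ with probability at least $1-\eta$ in some coupling. Then $X$ is within total variation distance $\eta$ of a random set $X'$ with $\Pr[F\subseteq X']\le\prod_{i\in F}2tp_i$ for all $F$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:lb} shows that the dependence on $k$ in Theorem~\ref{thm:main}(I) is optimal. We do not know whether $\ell^5$ can be replaced by $\ell$ in (II), and we do not expect the powers of $K$ and $\eps$ to be optimal.
\end{remark}

\paragraph{The lower containment.}
We would like to reveal the coordinates one at a time and show that each has conditional intensity close to its mean. For a spread set this can fail completely, since some coordinates may determine others. We therefore first add independent Poisson noise to each sample. Posterior resampling shows that an \emph{average} coordinate is then hard to predict from all the others. Spreadness passes to restrictions, so we can put a good coordinate last, delete it, and repeat. In the resulting order \emph{every} coordinate is good. The noise is much larger than the samples, but it reappears on the other side of the comparison, so one supply of it serves for many batches of samples.

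\paragraph{The upper containment.}
We derive the upper containment from the lower one. Covering one copy of $X$ takes a Poisson sample of rate $L=O(K\log k)$, almost all of which is wasted. We show that the covering can be chosen so that \emph{the waste is itself spread, conditionally on $X$}. By the lower containment, the waste from many copies contains a Poisson sample of nearly its full rate, and this sample is independent of the copies of $X$. We use it to cover further copies. The net cost per copy falls from $L$ to $1+\eps$.

\section{Notation}

A \emph{count vector} is an element of $\N^m$, where $\N=\{0,1,2,\dots\}$. We write $|y|=\sum_iy_i$, $\one_i$ for the $i$th unit vector, $y_A$ for the restriction of $y$ to $A\subseteq[m]$, and $p(A)=\sum_{i\in A}p_i$. For a count vector or set $\beta$ we use multi-index notation:
\[
p^\beta=\prod_ip_i^{\beta_i},\qquad\beta!=\prod_i\beta_i!,\qquad\binom y\beta=\prod_i\binom{y_i}{\beta_i},\qquad(y)_\beta=\beta!\binom y\beta.
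\]
Logarithms are natural, and $x_+=\max(x,0)$. In an expression such as $U_t+\Pi_a$, the Poisson vector is independent of the other terms.

\paragraph{Approximate domination.}
A set $\mathcal U\subseteq\N^m$ is \emph{increasing} if $y\in\mathcal U$ and $y\le y'$ imply $y'\in\mathcal U$. For random count vectors $Y,Y'$ define
\[
\delta(Y,Y')=\sup_{\mathcal U\text{ increasing}}\big(\Pr[Y\in\mathcal U]-\Pr[Y'\in\mathcal U]\big).
\]
This depends only on the two distributions.

\section{Preliminaries}

\subsection{Useful facts and tools}

\begin{fact}\label{fac:delta}
\leavevmode
\begin{enumerate}
\item[(I)] $\delta(Y,Y'')\le\delta(Y,Y')+\delta(Y',Y'')$.
\item[(II)] Let $\xi$ be a discrete random variable, let $z(\xi)$ be a count vector, and let $Y$ be independent of $\xi$. Then $\delta(z(\xi)+Y,\,z(\xi)+Y')\le\E\,\delta(Y,\,Y'|\xi)$, where $Y'|\xi$ has the conditional distribution of $Y'$. In particular, adding the same independent vector to both arguments does not increase $\delta$.
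\item[(III)] $\delta(Y,Y')$ is the minimum of $\Pr[Y\not\le Y']$ over all couplings.
\end{enumerate}
\end{fact}

Parts (I) and (II) follow from the definition, and (III) is Strassen's theorem \cite{s65}. The next two facts are standard; see \cite{m03} and \cite{bhj92}. We prove them in Appendix~\ref{sec:appendix}.

\begin{fact}[Lower tail]\label{fac:tail}
Let $S$ be a sum of independent nonnegative random variables whose second moments add up to at most $v$. For all $x\ge0$,
\[
\E\big(\E S-x-S\big)_+\le\sqrt{2v}\,e^{-x^2/(2v)}.
\]
\end{fact}

\begin{fact}[Stein equation]\label{fac:stein}
Let $f:\N\to\{0,1\}$ be nondecreasing and let $P$ be Poisson with mean $\theta$. There is a function $h:\N\to[0,1]$ such that $f(y)-\E f(P)=y\,h(y)-\theta\,h(y+1)$ for all $y\in\N$.
\end{fact}

\subsection{Spread distributions}

The vector $p$ is fixed throughout. We need spreadness for count vectors whose mean need not be $p$.

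\begin{definition}[Spread count vector]
A random count vector $D$ is \emph{$q$-spread} if $\E(D)_\beta\le(qp)^\beta$ for every count vector $\beta$.
\end{definition}

For random sets this is the earlier definition. The vector $\Pi_q$ is $q$-spread. If $D$ is $q$-spread, then $\E D\le qp$, every restriction $D_A$ is $q$-spread, and every random $D'$ with $D'\le D$ is $q$-spread.

\begin{fact}[Examples]\label{fac:examples}
A negatively associated random set is $1$-spread. A random set whose generating polynomial $\E\prod_{i\in X}z_i$ is log-concave on the positive orthant is $e$-spread. A uniformly random perfect matching of $K_{n,n}$ is $e$-spread.
\end{fact}

The proof is in Appendix~\ref{sec:appendix}. By \cite{aov18}, the second class includes weighted random bases of every matroid.

\subsection{Strongly Rayleigh distributions and random spanning trees}

A random set is \emph{Strongly Rayleigh} if its generating polynomial does not vanish when all variables lie in the open upper half-plane. It is \emph{homogeneous} if its size is constant.

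\begin{fact}[\cite{bbl09}]\label{fac:sr}
Every Strongly Rayleigh set is the restriction of a homogeneous Strongly Rayleigh set on a larger ground set. Strongly Rayleigh sets are negatively associated. In particular, $\Pr[i\in X\mid S\subseteq X]\le p_i$ whenever $i\notin S$ and $\Pr[S\subseteq X]>0$.
\end{fact}

The last inequality is the Shrinking Marginals Lemma of \cite{ks18}. A random spanning tree of a connected graph $G$ with weights $w$ is drawn with probability proportional to the product of its edge weights. Its edge set is Strongly Rayleigh \cite{bbl09}. The marginal of edge $i$ is its leverage score $p_i=w_ib_i^\top L_G^\dagger b_i$, where $b_i$ is the signed incidence vector and $L_G=\sum_iw_ib_ib_i^\top$.

\section{A Sandwich Theorem for Spread Distributions}

\subsection{Domination one coordinate at a time}

\begin{definition}[Rate]
Let $Y$ be a random count vector and let $i\in A\subseteq[m]$. A bounded function $\lambda:\N^A\to[0,\infty)$ is an \emph{$(A,i)$-rate} for $Y$ if
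\[
(y_i+1)\Pr[Y_A=y+\one_i]\ge p_i\,\lambda(y)\Pr[Y_A=y]\qquad\text{for all }y\in\N^A.
\]
We write $\lambda(Y)$ for $\lambda(Y_A)$.
\end{definition}

For example, the constant $a$ is a rate for $\Pi_a$. The next lemma shows that it is enough to find one good coordinate in every subset.

\begin{lemma}\label{lem:order}
Let $Y_1,\dots,Y_b$ be independent random count vectors with finite means, and let $a,\eta_1,\dots,\eta_m\ge0$. Suppose that for every nonempty $A\subseteq[m]$ there are $i\in A$ and $(A,i)$-rates $\lambda_g$ for $Y_g$ such that
\[
\E\Big(a-\sum_{g=1}^b\lambda_g(Y_g)\Big)_+\le\eta_i.
\]
Then $\delta(\Pi_a,\,\sum_gY_g)\le\sum_ip_i\eta_i$.
\end{lemma}

\begin{proof}
Apply the hypothesis to $A=[m]$, place the resulting coordinate last, remove it from $A$, and repeat. After relabeling, the hypothesis holds for the pair $([i],i)$ for every $i$.

Fix $i$, and let $\lambda_g$ be the corresponding rates. Let $\mathcal F_i$ be generated by the coordinates $Y_{g,j}$ with $g\le b$ and $j<i$, and let $S_i=\sum_gY_{g,i}$. By the definition of a rate and the independence of the $Y_g$, every $h:\N\to[0,1]$ satisfies
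\[
\E[Y_{g,i}\,h(S_i)\mid\mathcal F_i]\ge p_i\E[\lambda_g(Y_g)\,h(S_i+1)\mid\mathcal F_i].
\]
Sum over $g$ and take $h$ from Fact~\ref{fac:stein} with $\theta=ap_i$. For $P_i$ Poisson with mean $ap_i$ and every nondecreasing $f:\N\to\{0,1\}$, we get
\[
\E f(P_i)-\E[f(S_i)\mid\mathcal F_i]\le p_i\E\Big[\Big(a-\sum_g\lambda_g(Y_g)\Big)_+\ \Big|\ \mathcal F_i\Big].
\]
By Fact~\ref{fac:delta}(III) in one dimension, conditionally on $\mathcal F_i$ we can couple $P_i$ with $S_i$ so that the probability of $P_i>S_i$ is at most the right-hand side.

For each $i$, draw $P_i$ from this coupling given $\mathcal F_i$ and $S_i$, using fresh randomness. The variables $P_1,\dots,P_{i-1}$ depend only on $\mathcal F_i$ and their own fresh randomness. Hence $P_i$ is Poisson conditionally on them, and $(P_1,\dots,P_m)$ has the distribution of $\Pi_a$. Finally $\Pr[P_i>S_i]\le p_i\eta_i$, and a union bound finishes the proof.
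\end{proof}

As a first use, we prove a lower containment that loses a factor $O(K)$.

\begin{lemma}\label{lem:crude}
If $X$ is $K$-spread and $v=t/(32K)$, then $\delta(\Pi_v,U_t)\le2k\,e^{-v/4}$.
\end{lemma}

\begin{proof}
Let $s=1/(8K)$, and obtain $Y$ from $X$ by keeping each element independently with probability $s$. It suffices to prove the bound for the sum of $t$ independent copies of $Y$.

Fix a nonempty $A$, restrict $X$ and $Y$ to $A$, and let $\bar X=X\setminus Y$. For $i\in A$ and $y$ in the support of $Y$, define
\[
\rho_i(y)=\frac{\Pr[i\in\bar X\mid Y=y]}{(1-s)p_i},\qquad H(y)=\{i\in A:\rho_i(y)>4K\}.
\]
Set $\rho_i=0$ off the support. Then $\E\rho_i(Y)=1$, and $H(y)$ is disjoint from $y$. For $i\notin y$ we have $\Pr[Y=y+\one_i]=\frac s{1-s}\Pr[Y=y,\ i\in\bar X]$, so $s\rho_i$ is an $(A,i)$-rate.

For disjoint $y,T\subseteq A$, spreadness gives $\Pr[Y=y,\ T\subseteq\bar X]\le(sKp)^y(Kp)^T$. Therefore
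\[
\E\Big[2^{|\bar X\cap H(Y)|}e^{-Kp(H(Y))}\Big]\le\sum_y(sKp)^y\,e^{-Kp(H(y))}\sum_{T\subseteq H(y)}(Kp)^T\le\sum_{y\subseteq A}(sKp)^y\le e^{p(A)/8}.
\]
Let $B=\sum_{i\in A}p_i\E[\rho_i(Y)\,1\{\rho_i(Y)>4K\}]$. Then $\E|\bar X\cap H(Y)|=(1-s)B$ and $K\E p(H(Y))\le B/4$. Jensen's inequality now gives
\[
\big(\tfrac78\log2-\tfrac14\big)B\le p(A)/8,
\]
so $B\le p(A)/2$. Hence some $i\in A$ has $\E[\rho_i(Y)\,1\{\rho_i(Y)\le4K\}]\ge1/2$.

For this $i$, the rate $s\rho_i\,1\{\rho_i\le4K\}$ is at most $1/2$ and has mean at least $1/(16K)$. Scale it down to a rate $\lambda$ with mean exactly $1/(16K)$; its second moment is at most $1/(32K)$. A sum of $t$ independent copies of $\lambda(Y)$ has mean $2v$, and the second moments add up to at most $v$. By Fact~\ref{fac:tail} with $x=v$, Lemma~\ref{lem:order} applies with $a=v$ and $\eta_i=\sqrt{2v}\,e^{-v/2}\le2e^{-v/4}$.
\end{proof}

\subsection{Posterior resampling}

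The following experiment is a Poisson version of the one in \cite{mnsz22}. We view a count vector $y$ as a set of distinct \emph{tokens}, with $y_i$ tokens at coordinate $i$. For a set $\sigma$ of tokens, $c(\sigma)$ denotes its count vector.

\begin{definition}[Resampling with noise $N$]\label{def:resample}
Let $D$ be a random count vector, let $W$ be an independent copy of $\Pi_N$ with $N>0$, and let $Y=D+W$. Let $S$ be uniformly random among the sets of tokens of $Y$ with count vector $D$. Let $S'$ be a conditionally independent copy of $S$ given $Y$.
\end{definition}

Let $\pi$ be the probability mass function of $\Pi_N$, and put
\[
\omega(\alpha)=\frac{\alpha!\,\Pr[D=\alpha]}{(Np)^\alpha},\qquad Z(y)=\sum_\sigma\omega(c(\sigma)),
\]
where $\sigma$ ranges over sets of tokens of $y$. Since $\pi(y-\alpha)=\pi(y)(y)_\alpha/(Np)^\alpha$, we have
\begin{equation}\label{eq:joint}
\Pr[Y=y,\ S=\sigma]=\pi(y)\,\omega(c(\sigma)),\qquad\Pr[Y=y]=\pi(y)Z(y).
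\end{equation}

\begin{lemma}[Small overlap]\label{lem:overlap}
If $D$ is $q$-spread, then $\E|S\cap S'|\le(3q/N)\E|D|$.
\end{lemma}

\begin{proof}
Split a candidate for $S'$ into its part $\tau$ inside $S$ and its part outside $S$. By \eqref{eq:joint},
\[
Z(Y)\E\big[e^{|S\cap S'|}\mid Y,S\big]=\sum_{\tau\subseteq S}e^{|\tau|}\sum_\gamma\binom W\gamma\omega(c(\tau)+\gamma).
\]
We have $\E\binom W\gamma=(Np)^\gamma/\gamma!$, so for every $\beta$,
\[
\E\sum_\gamma\binom W\gamma\omega(\beta+\gamma)=\frac1{(Np)^\beta}\sum_\gamma\frac{(\beta+\gamma)!}{\gamma!}\Pr[D=\beta+\gamma]=\frac{\E(D)_\beta}{(Np)^\beta}\le\Big(\frac qN\Big)^{|\beta|}.
\]
As $W$ is independent of $D$, it follows that $\E[Z(Y)e^{|S\cap S'|}\mid D]\le(1+eq/N)^{|D|}$. Jensen's inequality gives
\[
\E|S\cap S'|+\E\log Z(Y)\le(3q/N)\E|D|.
\]
By \eqref{eq:joint}, $\E\log Z(Y)$ is the relative entropy of $Y$ with respect to $\Pi_N$, which is nonnegative.
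\end{proof}

\subsection{Extracting a Poisson sample}

With added noise, the lower containment loses almost nothing. We will need this for vectors with different distributions.

\begin{lemma}[Extraction]\label{lem:extract}
Let $D_1,\dots,D_b$ be independent $q$-spread count vectors, and write $\E D_{g,i}=d_{g,i}\,p_i$. Let $N,\ell>0$, let $M$ be real, and suppose that
\[
0\le a\le bN+M-3q^2b/N-q\sqrt{6b\ell}.
\]
Then
\[
\delta\Big(\Pi_a,\ \sum_gD_g+\Pi_{bN}\Big)\le\sum_ip_i\Big(M-\sum_gd_{g,i}\Big)_++3kq\sqrt b\,e^{-\ell}.
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:order} to $Y_g=D_g+W_g$, where the $W_g$ are independent copies of $\Pi_N$. Fix a nonempty $A$ and restrict all vectors to $A$. Let $Z_g,S_g,S_g'$ come from resampling the restricted $D_g$ with noise $N$. For $i\in A$ define
\[
u_{g,i}(y)=1-\frac{Z_g(y)}{Z_g(y+\one_i)}\in[0,1],
\]
with $u_{g,i}(y)=0$ if the denominator is zero. By \eqref{eq:joint}, this is the probability that a given token at $i$ lies in $S_g$, conditionally on $Y_g=y+\one_i$. Also,
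\begin{equation}\label{eq:shift}
(y_i+1)\Pr[Y_g=y+\one_i]=Np_i\,\pi(y)Z_g(y+\one_i).
\end{equation}
Since $(1+u)(1-u)\le1$, the function $\lambda_g=N+Nu_{g,i}$ is an $(A,i)$-rate for $Y_g$.

Let $o_{g,i}\,p_i$ be the expected number of tokens of $S_g\cap S_g'$ at $i$. Counting tokens with \eqref{eq:shift} gives
\[
d_{g,i}=N\sum_y\pi(y)Z_g(y+\one_i)\,u_{g,i}(y),\qquad o_{g,i}=N\sum_y\pi(y)Z_g(y+\one_i)\,u_{g,i}(y)^2.
\]
Because $\Pr[Y_g=y]=\pi(y)Z_g(y+\one_i)(1-u_{g,i}(y))$, we obtain
\begin{equation}\label{eq:moments}
\E[Nu_{g,i}(Y_g)]=d_{g,i}-o_{g,i},\qquad\E\big[(Nu_{g,i}(Y_g))^2\big]\le No_{g,i}.
\end{equation}

Lemma~\ref{lem:overlap} shows that $\sum_{i\in A}p_io_{g,i}\le(3q^2/N)\,p(A)$ for each $g$. So some $i\in A$ satisfies $\sum_go_{g,i}\le3q^2b/N$. For this $i$ let $V=\sum_gNu_{g,i}(Y_g)$. By \eqref{eq:moments}, $\E V\ge\sum_gd_{g,i}-3q^2b/N$, and the second moments of the summands add up to at most $3q^2b$. Hence
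\[
\Big(a-\sum_g\lambda_g(Y_g)\Big)_+\le\Big(M-\sum_gd_{g,i}\Big)_++\big(\E V-q\sqrt{6b\ell}-V\big)_+.
\]
By Fact~\ref{fac:tail}, the last term has expectation at most $3q\sqrt b\,e^{-\ell}$. Lemma~\ref{lem:order} completes the proof.
\end{proof}

\subsection{Covering with a spread remainder}

Iterated resampling covers a spread vector by a Poisson vector, as in \cite{mnsz22}. The additional point we need is property (II) below, which describes the unused part $D$ of the Poisson vector.

\begin{lemma}[Covering]\label{lem:cover}
Let $R$ be $q$-spread, let $J\ge0$ be an integer, and let $L=6qJ$. There are jointly distributed count vectors $R',W,W',D,T$ such that
\begin{enumerate}
\item[(I)] $R'$ has the distribution of $R$, $W$ has the distribution of $\Pi_L$, and $W+T=R'+D$;
\item[(II)] $D\le W'$, where $W'$ has the distribution of $\Pi_L$ and is independent of $R'$;
\item[(III)] $\E|T|\le2^{-J}\E|R|$.
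\end{enumerate}
In particular, $D$ is $L$-spread conditionally on each value of $R'$.
\end{lemma}

\begin{proof}
We use induction on $J$. For $J=0$, take $R'=T=R$ and $W=W'=D=0$.

For $J\ge1$, resample $R$ with noise $6q$, and call the noise vector $W_1$. With complements taken in the token set of $Y=R+W_1$, put
\[
R'=c(S'),\qquad W_1'=c\big((S')^{\mathrm c}\big),\qquad R_1=c(S\cap S'),\qquad D_1=c\big((S\cup S')^{\mathrm c}\big).
\]
The pairs $(Y,S)$ and $(Y,S')$ have the same distribution, so $(R',W_1')$ has the same distribution as $(R,W_1)$. By construction and Lemma~\ref{lem:overlap},
\[
W_1+R_1=R'+D_1,\qquad D_1\le W_1',\qquad\E|R_1|\le\tfrac12\E|R|.
\]

Since $R_1\le R$ and $R$ is independent of $W_1$, the vector $R_1$ is $q$-spread conditionally on each value of $W_1$. Apply the induction hypothesis to this conditional distribution, and identify the first of the five resulting vectors with $R_1$. Given $(W_1,R_1)$, draw the other four, $(W_2,W_2',D_2,T)$, independently of the rest of the first round. Then
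\[
W_2+T=R_1+D_2,\qquad D_2\le W_2',\qquad\E|T|\le2^{-(J-1)}\E|R_1|.
\]
Conditionally on $W_1$, the vector $W_2$ has the distribution of $\Pi_{L-6q}$, so it is independent of $W_1$. Conditionally on $(W_1,R_1)$, the vector $W_2'$ has this same distribution. By the way it was drawn, $W_2'$ is therefore independent of the whole first round, and in particular of $(R',W_1')$.

Now take $W=W_1+W_2$, $W'=W_1'+W_2'$ and $D=D_1+D_2$.
\end{proof}

Next we extract a Poisson sample from the unused parts. The result says that, in the presence of a large enough Poisson background, $b$ samples cost a rate of only $(1+\eps/2)b$.

\begin{lemma}[Absorption]\label{lem:absorb}
Let $X$ be $K$-spread, let $\eps\in(0,1)$, and let $\ell\ge1$ be an integer. Put
\[
L=12K\ell,\qquad N=12L^2/\eps,\qquad b=\lceil256L^2\ell/\eps^2\rceil,\qquad a=b\,(N+L-1-\eps/2).
\]
Then $\delta\big(U_b+\Pi_a,\ \Pi_{a+(1+\eps/2)b}\big)\le2kb\,e^{-\ell}$.
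\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cover} to $X$ with $J=2\ell$, and take $b$ independent copies $(X_g,W_g,W_g',D_g,T_g)$ of the result. Let
\[
U_b=\sum_gX_g,\qquad Q=\sum_gD_g+\Pi_{bN}.
\]
If all $T_g$ vanish, then $U_b+Q=\sum_gW_g+\Pi_{bN}$. Since $b(L+N)=a+(1+\eps/2)b$, this gives
\begin{equation}\label{eq:cover}
\delta\big(U_b+Q,\ \Pi_{a+(1+\eps/2)b}\big)\le kb\,4^{-\ell}.
\end{equation}

Now condition on $\xi=(X_1,\dots,X_b)$. The $D_g$ are then independent and $L$-spread. Write $\E[D_{g,i}\mid\xi]=d_{g,i}\,p_i$, and let $M=b(L-1)-L\sqrt{2b\ell}$. Our choice of parameters ensures that
\[
3L^2b/N+L\sqrt{6b\ell}+L\sqrt{2b\ell}\le\eps b/4+4L\sqrt{b\ell}\le\eps b/2.
\]
So Lemma~\ref{lem:extract} applies with $q=L$, and
\[
\delta(\Pi_a,\,Q|\xi)\le\sum_ip_i\Big(M-\sum_gd_{g,i}\Big)_++3kL\sqrt b\,e^{-\ell}.
\]
For fixed $i$, the variable $d_{g,i}$ is a function of $X_g$ with values in $[0,L]$. Its mean is at least $L-1$, because $D_g\ge W_g-X_g$. By Fact~\ref{fac:tail} with $v=bL^2$, we get $\E(M-\sum_gd_{g,i})_+\le L\sqrt{2b}\,e^{-\ell}$. Fact~\ref{fac:delta}(II) now gives
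\[
\delta(U_b+\Pi_a,\ U_b+Q)\le5kL\sqrt b\,e^{-\ell}\le kb\,e^{-\ell}.
\]
Combining this with \eqref{eq:cover} proves the lemma.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Fact~\ref{fac:delta}(III), it suffices to bound $\delta(\Pi_{(1-\eps)t},U_t)$ and $\delta(U_t,\Pi_{(1+\eps)t})$, since the two couplings can be joined along $U_t$. We use parts (I) and (II) of that fact without further comment.

\emph{Proof of (I).} Put $N=12K^2/\eps$ and $b=\lceil100K^2\ell/\eps^2\rceil$, so that $3K^2b/N+K\sqrt{6b\ell}\le\eps b/2$. Lemma~\ref{lem:extract}, with $q=K$, $d_{g,i}=1$ and $M=b$, gives
\[
\delta\big(\Pi_{bN+(1-\eps/2)b},\ U_b+\Pi_{bN}\big)\le3kK\sqrt b\,e^{-\ell}\le kb\,e^{-\ell}.
\]
The background $\Pi_{bN}$ appears on both sides, so we can apply this bound $r$ times in succession:
\[
\delta\big(\Pi_{bN+(1-\eps/2)rb},\ U_{rb}+\Pi_{bN}\big)\le krb\,e^{-\ell}.
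\]
We supply the background from $t_0=\lceil32KbN\rceil$ further samples. By Lemma~\ref{lem:crude}, $\delta(\Pi_{bN},U_{t_0})\le2ke^{-bN/4}\le2ke^{-\ell}$. Hence
\[
\delta\big(\Pi_{(1-\eps/2)rb},\ U_{rb+t_0}\big)\le(rb+2)\,k\,e^{-\ell}.
\]
We have $t_0+b=O(K^5\eps^{-3}\ell)$, so $t_0+b\le\eps t/2$ when $C$ is large enough. Take $r=\lfloor(t-t_0)/b\rfloor$. Then $rb+t_0\le t$ and $(1-\eps/2)rb\ge(1-\eps/2)^2t\ge(1-\eps)t$, which proves (I).

\emph{Proof of (II).} Now take $L,N,b,a$ from Lemma~\ref{lem:absorb}. We have $b(N+L)=O(K^4\eps^{-3}\ell^5)$, so $b(N+L)\le\eps t/2$ when $C$ is large enough. Let $r=\lceil t/b\rceil$, so that $t\le rb\le t+b\le2t$. Applying Lemma~\ref{lem:absorb} $r$ times in succession gives
\[
\delta\big(U_{rb}+\Pi_a,\ \Pi_{a+(1+\eps/2)rb}\big)\le2krb\,e^{-\ell}\le4kt\,e^{-\ell}.
\]
The first argument dominates $U_t$. The rate in the second is at most
\[
a+(1+\eps/2)(t+b)=(1+\eps/2)t+b(N+L)\le(1+\eps)t,
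\]
which proves (II).
\end{proof}

\section{A Sharper Bound for Strongly Rayleigh Distributions}

We combine the soft local time coupling of Popov and Teixeira \cite{pt15} with the random ordering used in \cite{ks18}. By Fact~\ref{fac:sr} we may enlarge the ground set and assume that $X$ always has $n$ elements. Our estimates hold for each coordinate separately, and at the end we sum them over the original coordinates only.

List the elements of $X$ in uniformly random order as $\gamma_1,\dots,\gamma_n$, and let $a_{j,i}=\Pr[\gamma_j=i\mid\gamma_{<j}]$. Let $\tau_1,\dots,\tau_n$ be independent exponential variables of mean one, independent of $\gamma$. Define
\[
\Lambda_i=\frac1{p_i}\sum_{j=1}^n\tau_j\,a_{j,i}.
\]

\begin{lemma}\label{lem:mgf}
We have $\E\Lambda_i=1$, and $\E e^{\theta\Lambda_i}\le1/(1-\theta)$ for every real $\theta<1$.
\end{lemma}

\begin{proof}
The first claim holds because $\sum_j\E a_{j,i}=p_i$. For the second, let
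\[
\alpha_j=a_{j,i}/p_i,\qquad r_j=\Pr[i\in\{\gamma_j,\dots,\gamma_n\}\mid\gamma_{<j}]/p_i.
\]
Then $r_1=1$, $r_{n+1}=0$, and $\E[r_{j+1}\mid\gamma_{<j}]=r_j-\alpha_j$. By homogeneity, conditioning $X$ on $\gamma_{<j}$ is the same as conditioning on $\{\gamma_1,\dots,\gamma_{j-1}\}\subseteq X$. So Fact~\ref{fac:sr} gives $0\le\alpha_j\le r_j\le1$.

We show by downward induction on $j$ that
\[
\E\Big[\exp\Big(\theta\sum_{l\ge j}\tau_l\alpha_l\Big)\ \Big|\ \gamma_{<j}\Big]\le1+\frac{\theta r_j}{1-\theta}.
\]
This is an equality for $j=n+1$. If it holds for $j+1$, the left-hand side is at most $\frac1{1-\theta\alpha_j}\big(1+\frac{\theta(r_j-\alpha_j)}{1-\theta}\big)$. The induction step follows from
\[
(1-\theta\alpha_j)\Big(1+\frac{\theta r_j}{1-\theta}\Big)-\Big(1+\frac{\theta(r_j-\alpha_j)}{1-\theta}\Big)=\frac{\theta^2\alpha_j(1-r_j)}{1-\theta}\ge0.
\]
The case $j=1$ is the claim.
\end{proof}

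\begin{proof}[Proof of Theorem~\ref{thm:sr}]
Give each coordinate $i$ an independent Poisson process $P_i$ of rate one on $[0,\infty)$ and a height $H_i$, initially zero. Let $P_i(x)$ be the number of points in $[0,x]$, and set $\Pi_i^\pm=P_i((1\pm\eps)tp_i)$.

We generate the $t$ ordered samples one element at a time. To generate $\gamma_j$ in the current sample, raise each height $H_i$ at speed $a_{j,i}$ until some height meets a new point of its process, and let $\gamma_j$ be that coordinate. The speeds sum to one. By the memoryless property, given the past, this step lasts an exponential time of mean one, and independently of that time it selects $i$ with probability $a_{j,i}$. Above the new heights, the processes are again independent Poisson processes.

At the end we have $t$ independent copies of $X$, whose sum $U$ satisfies $U_i=P_i(H_i)$. Moreover $G_i=H_i/p_i$ is a sum of $t$ independent copies of $\Lambda_i$. Since the processes above the heights are fresh, $\E(P_i(x)-U_i)_+=\E(x-H_i)_+$ for every $x\ge0$. As $\E U_i=\E H_i$, this also gives $\E(U_i-P_i(x))_+=\E(H_i-x)_+$. Thus
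\[
\Pr[U_i>\Pi_i^+]\le p_i\E\big(G_i-(1+\eps)t\big)_+,\qquad\Pr[U_i<\Pi_i^-]\le p_i\E\big((1-\eps)t-G_i\big)_+.
\]
Let $\theta=\eps/(1+\eps)$. By Lemma~\ref{lem:mgf},
\[
\E e^{\theta(G_i-(1+\eps)t)}\le e^{-t(\eps-\log(1+\eps))}\le e^{-\eps^2t/4},\qquad\E e^{\eps((1-\eps)t-G_i)}\le\frac{e^{\eps(1-\eps)t}}{(1+\eps)^t}\le e^{-\eps^2t/2}.
\]
We have $x_+\le e^{sx}/(es)$ for $s>0$, and $\theta\ge\eps/2$. So each of the two failure probabilities at $i$ is at most $(p_i/\eps)e^{-\eps^2t/4}$. Each is also at most $e^{-\eps^2t/4}$, since the failures require $G_i>(1+\eps)t$ and $G_i<(1-\eps)t$ respectively. Summing over the original coordinates proves the bound. For spanning trees of a simple graph on $n$ vertices, use $m\le n^2$.
\end{proof}

\section{Applications to Sparsifiers and Random Spanning Trees}\label{sec:apps}

In this section $\eps\le1/2$, and $\eta$ denotes the failure probability of a coupling $\Pi_{(1-\eps)t}\le U_t\le\Pi_{(1+\eps)t}$, as bounded in Theorem~\ref{thm:main} or Theorem~\ref{thm:sr}.

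\begin{corollary}[Transfer of sparsifiers]\label{cor:transfer}
Let $f_1,\dots,f_m$ be nonnegative functions on an arbitrary set, and let $f=\sum_ip_if_i$. Suppose that for each of the two rates $a=(1\pm\eps)t$, with probability at least $1-\eta'$,
\[
(1-\eps)f\le\frac1a\sum_i(\Pi_a)_if_i\le(1+\eps)f\qquad\text{everywhere}.
\]
Then, with probability at least $1-\eta-2\eta'$,
\[
(1-\eps)^2f\le\frac1t\sum_i(U_t)_if_i\le(1+\eps)^2f\qquad\text{everywhere}.
\]
\end{corollary}

\begin{proof}
The map $y\mapsto\sum_iy_if_i$ is increasing. Apply the lower estimate to $\Pi_{(1-\eps)t}$ and the upper estimate to $\Pi_{(1+\eps)t}$.
\end{proof}

The $f_i$ may be cut functions, hyperedge energies, norms, or nonconvex losses. Quadratic forms give the following.

\begin{corollary}[Spectral approximation]\label{cor:matrix}
Let $A_1,\dots,A_m$ be $n\times n$ PSD matrices with $\sum_ip_iA_i=I$ and $\|A_i\|\le R$. With probability at least $1-\eta-4n\,e^{-\eps^2t/(6R)}$,
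\[
(1-\eps)^2I\preceq\frac1t\sum_i(U_t)_iA_i\preceq(1+\eps)^2I.
\]
\end{corollary}

\begin{proof}
Consider a sum of independent PSD matrices of norm at most $R$, with expectation $aI$. By the matrix Chernoff bound \cite{t12}, its spectrum lies in $[(1-\eps)a,(1+\eps)a]$ except with probability $2n\,e^{-\eps^2a/(3R)}$. A Poisson variable is a limit of binomial variables in total variation, so the same holds for $\sum_i(\Pi_a)_iA_i$. Apply Corollary~\ref{cor:transfer} to $f_i(x)=x^\top A_ix$, noting that both rates are at least $t/2$.
\end{proof}

For random spanning trees take $A_i=(w_i/p_i)\,L_G^{\dagger/2}b_ib_i^\top L_G^{\dagger/2}$ on the image of $L_G$, so that $R=1$. With Theorem~\ref{thm:sr}, we recover the result of \cite{kks22} that $O(\eps^{-2}\log n)$ reweighted trees form a spectral sparsifier, using matrix concentration only for independent variables. With Theorem~\ref{thm:main}, the corollary applies to every spread distribution.

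\begin{remark}
The support of $\Pi_a$ contains each $i$ independently with probability $1-e^{-ap_i}$. Taking supports therefore sandwiches the \emph{union} of the $t$ samples between two product measures. When $X$ is a random graph with equal edge marginals, these are binomial random graphs.
\end{remark}

\section{Lower bounds}\label{sec:lower}

\subsection{The number of spanning trees}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $G$ consist of $(n-1)/2$ triangles that share one vertex. Every spanning tree has two edges in each triangle, so $U_t$ has total count exactly $2t$ on each triangle. The corresponding totals of $\Pi_{(1\pm\eps)t}$ are independent, each with the Poisson distribution $Q_\pm$ of mean $2(1\pm\eps)t$.

Let $P$ be the Poisson distribution of mean $2t$. Let $B_+=\{y:y<2t\}$ and $B_-=\{y:y>2t\}$. The probabilities $P(B_\pm)$ are positive and tend to $1/2$ as $t\to\infty$, so they are at least an absolute constant $c_0>0$. By Cauchy--Schwarz,
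\[
c_0^2\le Q_\pm(B_\pm)\sum_y\frac{P(y)^2}{Q_\pm(y)}=Q_\pm(B_\pm)\exp\Big(\frac{2\eps^2t}{1\pm\eps}\Big)\le Q_\pm(B_\pm)\,e^{4\eps^2t}.
\]
The upper containment requires every Poisson total to avoid $B_+$, and the lower containment requires every total to avoid $B_-$. Each therefore has probability at most $(1-c_0^2e^{-4\eps^2t})^{(n-1)/2}$.
\end{proof}

\subsection{Necessity of spreadness}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Extend the coupling to include the summands $X_1,\dots,X_t$ of $U_t$. Let $X'=X_1$ if $U_t\le\Pi_{2t}$, and let $X'=\emptyset$ otherwise. Then $\Pr[X'\ne X_1]\le\eta$ and $X'\le\Pi_{2t}$. Hence $\Pr[F\subseteq X']\le\prod_{i\in F}(1-e^{-2tp_i})\le\prod_{i\in F}2tp_i$.
\end{proof}

\appendix
\section{Omitted Proofs}\label{sec:appendix}

\begin{proof}[Proof of Fact~\ref{fac:tail}]
For $z\ge0$ we have $e^{-z}\le1-z+z^2/2$. Hence $\E e^{\theta(\E S-S)}\le e^{\theta^2v/2}$ for $\theta\ge0$, and so $\Pr[\E S-S\ge u]\le e^{-u^2/(2v)}$ for $u\ge0$. Integrating over $u\ge x$ gives at most $\sqrt{\pi v/2}\,e^{-x^2/(2v)}$.
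\end{proof}

\begin{proof}[Proof of Fact~\ref{fac:stein}]
Consider a population that starts with $y$ individuals, receives immigrants at rate $\theta$, and loses each individual at rate one. Let $V_s^y$ be its size at time $s$. The stationary distribution is that of $P$. Put
\[
\phi(y)=\int_0^\infty\big(\E f(V_s^y)-\E f(P)\big)\,ds,
\]
and let $h(0)=0$ and $h(y)=\phi(y)-\phi(y-1)$ for $y\ge1$. Applying the generator of the process to $\phi$ gives $\theta h(y+1)-yh(y)=\E f(P)-f(y)$. We can realize $V_s^y$ as $V_s^{y-1}$ plus one extra individual, who is alive at time $s$ with probability $e^{-s}$. So $0\le h(y)\le\int_0^\infty e^{-s}ds=1$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fac:examples}]
Negative association gives $\Pr[F\subseteq X]\le p^F$ by induction on $|F|$.

If the generating polynomial $g$ is log-concave, its tangent at the all-ones vector gives $\log g(z)\le\sum_ip_i(z_i-1)$. Take $z_i=1+1/p_i$ for $i\in F$ and $z_i=1$ otherwise. Then $\Pr[F\subseteq X]/p^F\le g(z)\le e^{|F|}$.

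For a uniform perfect matching of $K_{n,n}$ we have $p_i=1/n$, and a set of $j\le n$ edges is present with probability at most $(n-j)!/n!\le(n!)^{-j/n}\le(e/n)^j$.
\end{proof}

\end{document}
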